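\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\newtheorem{assumptionB}{B-\hspace{-1.2mm}}
\newtheorem{assumptionC}{C-\hspace{-1.2mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{On Weak Approximations of Polynomial SDEs Driven by L\'evy Noise without Monotonicity, with Applications to Delay Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic differential equations (SDEs) with arbitrary polynomial coefficients, driven by a Wiener process and by jumps which are stable-like or of finite activity. No monotonicity, exponential integrability, ellipticity or H\"ormander condition is imposed. We construct approximations which converge in total variation with a positive order if the supremum of the solution has one finite moment, and with any prescribed order if it has all moments. In the latter case, an explicit tamed version computes expectations to accuracy $\eta$ at cost $O(\eta^{-2-\eps})$. The same results are proved for delay equations. We also show that the tamed Euler scheme may have no weak order in this class, and that polynomials cannot be replaced by smooth functions with polynomially growing derivatives.
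\end{abstract}

\section{Introduction}

Models of convection, nonlinear oscillators, chemical reactions, competing populations and epidemics are usually written with polynomial coefficients. Random forcing turns them into SDEs with super-linear growth, in which the noise often acts on only some of the variables and may have jumps. What one needs from such a model is typically a probability or an expectation, and this has to be computed numerically.

Tamed Euler schemes \cite{HJK,Sab} are explicit methods which converge in spite of super-linear growth. Dareiotis, Kumar and Sabanis \cite{DKS} developed them for L\'evy noise and for delay equations. They prove convergence under local conditions, and obtain a rate once the drift is globally one-sided Lipschitz. Global monotonicity conditions also underlie later results on weak rates \cite{WZZ} and on equations with jumps \cite{DWZ}. Most of the models just mentioned violate them.

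Hairer, Hutzenthaler and Jentzen \cite{HHJ} drew attention to the problem of finding rates without monotonicity. They showed that for smooth coefficients the Euler scheme need not have any order; further negative results are in \cite{JMY,MY1,MY2}. They also gave an SDE with quadratic drift and linear noise whose semigroup maps a smooth function to one that is not locally Lipschitz. Thus the usual weak error analysis breaks down even for polynomials. The general positive results known to us rest either on exponential moments (see \cite{HJ,DW} and the discussion in \cite{DFJS}) or on non-degenerate noise (see, for example, \cite{HT}). The first requirement is restrictive for linear multiplicative noise and for heavy-tailed jumps.

In this article, we solve the weak problem for all polynomial coefficients. Theorem \ref{thm:main} bounds the total variation distance between the discrete trajectories of the solution and of the scheme. The bound consists of an arbitrarily high power of the step size and of the probability that the solution leaves a ball of polynomially growing radius. Theorem \ref{thm:cost} turns this into a fully explicit algorithm. If the solution has finite moments, its cost exponent is arbitrarily close to that of Monte Carlo integration with exact samples. To our knowledge, no positive weak order was known in this generality, even without jumps.

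The proof does not control how errors propagate. Instead, the scheme changes only the driving noise, and on each short time interval it is coupled with the solution so that the two end at exactly the same point. For this, we regard the coefficients of the polynomials as variables. By Hilbert's basis theorem, all equations of a given degree and dimension are then, on a short interval, images of small perturbations of one equation on a nilpotent group. That equation is non-degenerate, however degenerate the original one may be.

Several ingredients come from earlier work. Finite generation of Lie brackets was used for gradient bounds by Kusuoka and Stroock \cite{KS}, and for high order schemes by Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV}, in the case of bounded derivatives. The lifting follows ideas of Rothschild and Stein \cite{RS} and Nagel, Stein and Wainger \cite{NSW}; a related use of the Noetherian property is in \cite{SS}. Matching moments of the small jumps follows \cite{KOT}. The passage from smooth test functions to total variation follows \cite{BR,BCP}. The closest total variation results that we know are those of Bally and Rey \cite{BR} and Rey \cite{Rey}, who assume Lipschitz coefficients together with ellipticity or H\"ormander's condition.

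Our estimate on one interval is uniform in the coefficients in a strong sense. This allows us to treat, in Theorem \ref{thm:delay}, equations in which the drift, diffusion and jump coefficients all contain delays. Finally, Section \ref{sec:ex} shows that the tamed Euler scheme does not share these properties and that smoothness cannot replace the polynomial structure. The constants in our estimates are not explicit, and we do not study their dependence on the dimension.

We end with some notation. The Euclidean norm is $|x|$, the inner product is $xy$, the transpose of a matrix is $\sigma^*$, and $I_A$ is the indicator of $A$. For vector fields, $\nabla Y$ is the Jacobian matrix and $[Z,Y]=\nabla Y\,Z-\nabla Z\,Y$. The norm of $C_b^k$ is $\|\cdot\|_k$. The time horizon $T>0$ is fixed. The letter $K$ stands for positive constants which may change from line to line and never depend on the discretization parameters $n$ and $M$.

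\section{SDE with Polynomial Coefficients Driven by L\'evy Noise}

Let $w$ be an $\R^m$-valued Wiener process, $m\ge1$. Let $N_0,N_1$ be Poisson random measures with intensities $\nu_0,\nu_1$ on $\R^q$, the three being independent, and put
\[
z_t=\int_0^t\!\!\int v\,\tilde N_0(ds,dv)+\int_0^t\!\!\int v\,N_1(ds,dv),
\]
where $\tilde N_0$ is the compensated measure. We study the SDE
\begin{equation}\label{eq:sde}
dx_t=b(x_t)dt+\sigma(x_t)dw_t+\gamma(x_{t-})dz_t,\qquad t\in[0,T],
\end{equation}
with initial value $x_0\in\R^d$, under the following assumptions.

\begin{assumptionA}
The entries of $b$, $\sigma$ and $\gamma$ are polynomials.
\end{assumptionA}

\begin{assumptionA}
The measure $\nu_1$ is finite. There are $\alpha\in(0,2)$, $L\ge1$, a finite measure $\mu$ on the unit sphere and a Borel function $L^{-1}\le\psi\le L$ such that, in polar coordinates $v=re$,
\begin{equation}\label{eq:nu}
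\nu_0(dr,de)=I_{\{0<r\le1\}}\,\psi(r,e)\,r^{-1-\alpha}dr\,\mu(de).
\end{equation}
\end{assumptionA}

The measure $\mu$ may be zero, singular or asymmetric. Hence, up to a drift, compound Poisson, stable and exponentially tempered stable processes are included.

Let $V_1,\dots,V_m$ be the columns of $\sigma$ and let $V_0=b-\frac12\sum_i\nabla V_i\,V_i$ be the Stratonovich drift. Let $\ell\ge1$ bound the degrees of $V_0,\dots,V_m$ and $\gamma$. Equation \eqref{eq:sde} has a unique solution up to explosion, and we set $\sup_{t\le T}|x_t|=\infty$ if it explodes by time $T$. The next assumption is needed only to turn our main estimate into a rate.

\begin{assumptionA}
For a fixed $a>0$, $E\sup_{t\le T}|x_t|^a<\infty$ and $\int|v|^a\nu_1(dv)<\infty$.
\end{assumptionA}

\begin{remark}\label{rem:mom}
By \cite[Lemma 2.2]{DKS}, Assumption A-3 holds for every $a$ if $xb(x)\le K(1+|x|^2)$, the coefficients $\sigma,\gamma$ are affine and $\nu_1$ has all moments.
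\end{remark}

\begin{remark}\label{rem:flow}
We use the following classical facts; see \cite{Kun}. Suppose the drift and diffusion coefficients of an SDE are bounded together with all their derivatives in the state and in a parameter. Suppose the coefficient of $\tilde N_0(dt,dv)$ and each of these derivatives of it are bounded by $K|v|$. Then the solution has a version which is smooth in the initial value and the parameter. Its derivatives solve the differentiated equations, and their suprema over $[0,1]$ have bounded moments of every order. In particular, the semigroup is bounded on each $C_b^k$. The bounds depend on $\nu_0$ only through a bound for $\int|v|^2\nu_0(dv)$.
\end{remark}

\subsection{Lifting to a Nilpotent Group}

In this subsection, the coefficients of the polynomials $V_0,\dots,V_m,\gamma$ of degree at most $\ell$ are indeterminates, collected in a vector $c$. Vector fields act in the variable $x$ and have entries in the ring $\mathcal R=\R[c,x]$. For $e$ in the support $\mathbb S$ of $\mu$, put
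\[
G_j(e)=\big(-\nabla(\gamma e)\big)^{j-1}\gamma e\quad(j\ge1),\qquad H(r,e)=\big(\mathrm{Id}+r\nabla(\gamma e)\big)^{-1}\gamma e .
\]
Wherever $H$ is defined, the jump $x\mapsto x+r\gamma(x)e$ is the time $r$ map of
\begin{equation}\label{eq:jumpode}
\dot y_t=H(r-t,e)(y_t),
\end{equation}
because $y_t+(r-t)\gamma(y_t)e$ is constant along \eqref{eq:jumpode}.

Let $\mathfrak g$ be the real Lie algebra generated by $V_0,\dots,V_m$ and all the $G_j(e)$. It has two gradings. The \emph{weight} is the degree in $c$, and the \emph{noise degree} is the degree in the coefficients of $V_1,\dots,V_m,\gamma$. We have $\mathfrak g=\R V_0\oplus\mathfrak n$, where the ideal $\mathfrak n$ is spanned by the elements of positive noise degree. As a Lie algebra, $\mathfrak n$ is generated by
\begin{equation}\label{eq:gen}
(\ad V_0)^kV_i,\qquad(\ad V_0)^kG_j(e),\qquad k\ge0,\quad i,j\ge1,\quad e\in\mathbb S .
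\end{equation}
Its component $\mathfrak n_j$ of weight $j$ is finite-dimensional.

By Hilbert's basis theorem, the submodule of $\mathcal R^d$ generated by $\mathfrak n$ is generated by $\mathfrak n_1\oplus\dots\oplus\mathfrak n_s$ for some $s\ge1$. Choose a basis $Y_1,\dots,Y_D$ of this space such that $Y_i$ has weight $k_i$ and noise degree $l_i$, so that $1\le l_i\le k_i$. Put $Y_0=V_0$, $k_0=1$ and $k_*=k_1+\dots+k_D$. Taking homogeneous parts in $c$, one obtains
\begin{equation}\label{eq:high}
Y\in\mathfrak n_j,\ j>s\quad\Longrightarrow\quad Y=\sum_{i=1}^Df_iY_i\quad\text{with }f_i\in\mathcal R,\ f_i(0,x)=0,
\end{equation}
and the $f_i$ can be chosen linear in $Y$.

Let $\mathbb G$ be the simply connected group of the nilpotent algebra $\mathfrak g/\bigoplus_{j>s}\mathfrak n_j$. We identify it with $\R^{1+D}$ through exponential coordinates $u=(u_0,\dots,u_D)$ in the basis $Y_0,\dots,Y_D$, and we write $\bar H(r,e)=\sum_{j\le s}r^{j-1}G_j(e)$. These objects depend only on $d,m,q,\ell$ and $\mathbb S$.

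\begin{lemma}\label{lem:lift}
Let $\Phi(c,u)$ be the value at time $1$ of the integral curve of $\sum_{i=0}^Du_iY_i$ started at $0\in\R^d$. There is $c_0>0$ such that $\Phi$ is smooth and $|\Phi|\le1$ for $|c|\le c_0$, $|u|\le3$. Moreover, for $|c|\le c_0$, $r\in[0,1]$ and $e\in\mathbb S$, there are vector fields $\tilde V_0,\dots,\tilde V_m$ and $\tilde H(r,e)$ on $\R^{1+D}$ with the following properties.
\begin{enumerate}
\item[(i)] They are continuous in $e$ and bounded with all their derivatives in $(c,u,r)$, uniformly in $e$. The zeroth component of $\tilde V_0$ is $1$, and that of the other fields is $0$. Also $\tilde H(0,e)=\tilde\gamma e$ for a matrix field $\tilde\gamma$.
\item[(ii)] For $|u|\le2$, $\nabla_u\Phi\,\tilde V_i=V_i\circ\Phi$ and $\nabla_u\Phi\,\tilde H(r,e)=H(r,e)\circ\Phi$.
\item[(iii)] For $c=0$ and $|u|\le2$, they are the left-invariant fields $V_i$ and $\bar H(r,e)$ of $\mathbb G$.
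\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because every $Y_i$ vanishes at $c=0$. By \eqref{eq:high}, $[Y_i,Y_j]=\sum_{k\ge1}f_{ij}^kY_k$, where $f^k_{ij}\in\mathcal R$ and the $f_{ij}^k(0,x)$ are the structure constants of $\mathbb G$.

Put $Z=\sum_iu_iY_i$ and $y_t=\Phi(c,tu)$. The derivative $\partial_{u_j}y_t$ solves $\dot v=\nabla Z(y_t)v+Y_j(y_t)$ with $v(0)=0$. Substitution shows that it equals $\sum_k\mathcal A_{kj}(t)Y_k(y_t)$, where
\[
\dot{\mathcal A}_{kj}=\delta_{kj}-\sum_{i,l}u_if_{il}^k(c,y_t)\mathcal A_{lj},\qquad\mathcal A(0)=0 .
\]
The matrix $\mathcal A(c,u)$ obtained at $t=1$ is smooth and has zeroth row $(1,0,\dots,0)$. At $c=0$ it equals $\int_0^1e^{-t\ad u}dt$. This matrix is unipotent, and the columns of its inverse are the left-invariant fields of $\mathbb G$. Hence $\mathcal A$ is invertible for $|u|\le3$ if $c_0$ is small.

To a representation $Y=\sum_{k=0}^Df_kY_k$ we associate $\tilde Y(u)=\mathcal A(c,u)^{-1}f(c,\Phi(c,u))$. Then $\nabla_u\Phi\,\tilde Y=Y\circ\Phi$. For $V_i$, and for $G_j(e)$ with $j\le s$, we use the representation with constant coefficients. For $H$, we write
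\[
H(r,e)=\bar H(r,e)+r^s\big(\mathrm{Id}+r\nabla(\gamma e)\big)^{-1}G_{s+1}(e).
\]
By the Cayley--Hamilton theorem, the last term is a combination of $G_{s+1}(e),\dots,G_{s+d}(e)$. Its scalar coefficients are polynomials divided by $\det(\mathrm{Id}+r\nabla(\gamma e))$, and this determinant is at least $1/2$ for $|x|\le1$ and small $c_0$. By \eqref{eq:high}, that term has a smooth representation whose coefficients vanish at $c=0$ and at $r=0$.

Finally, we multiply the last $D$ components of the lifted fields by a smooth function which equals $1$ for $|u|\le2$ and $0$ for $|u|\ge5/2$.
\end{proof}

\subsection{A Rank Condition}

By a \emph{kick} we mean one of the following polynomial curves in $\mathbb G$: the curve $\vartheta\mapsto\exp(\vartheta V_i)$ with $i\ge1$, or the curve $g_e$, $e\in\mathbb S$, which starts at the identity and satisfies $g_e'g_e^{-1}=\bar H(\vartheta,e)$. The solution of \eqref{eq:jumpode} on $\mathbb G$, with $\bar H$ in place of $H$, is $y_0\,g_e(r)g_e(r-t)^{-1}$. Thus a jump $re$ acts on $\mathbb G$ as right multiplication by $g_e(r)$. The next proof is a standard argument from control theory; compare \cite{SJ}.

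\begin{lemma}\label{lem:rank}
There are kicks $g_1,\dots,g_Q$ such that the Jacobian matrix in $\vartheta$ of the last $D$ coordinates of
\[
\prod_{i=1}^Qe^{t_iV_0}g_i(\vartheta_i)e^{-t_iV_0}
\]
has a $D\times D$ minor $\mathsf m_0(t,\vartheta)$ which is a non-zero polynomial.
\end{lemma}

\begin{proof}
Consider all curves $\mathsf h(\vartheta)=e^{tV_0}g(\vartheta)e^{-tV_0}$, where $g$ is a kick and $t\in\R$. Among all finite products $\Pi=\prod_i\mathsf h_i(\vartheta_i)$ and all points $\vartheta$, choose a pair for which the range $W$ of $\Pi^{-1}d\Pi$ has the largest dimension.

Let $\mathsf k$ be any finite product of values of these curves. The range associated with $\Pi\,\mathsf k\,\mathsf h$ contains $\Ad_{(\mathsf k\mathsf h)^{-1}}W$ and $\mathsf h^{-1}\mathsf h'$. Maximality gives $\Ad_{\mathsf k}(\mathsf h'\mathsf h^{-1})\in W$. The span of all these vectors is invariant under each $\Ad_{\mathsf h(\vartheta)}$, hence under its inverse, and hence under $\ad(\mathsf h'\mathsf h^{-1})$. So $W$ contains the Lie algebra generated by the vectors $\mathsf h'\mathsf h^{-1}$. These vectors are $e^{t\ad V_0}V_i$ and $e^{t\ad V_0}\bar H(\vartheta,e)$, and their span contains the images of \eqref{eq:gen}. Therefore $\dim W=D$.
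\end{proof}

\section{The Scheme}\label{sec:scheme}

Fix an integer $p\ge1$, which will be the order. The scheme uses a random loop $B$ which does not depend on the coefficients of the equation.

\begin{assumptionB}
The random path $B:[0,1]\to\R^m$ takes finitely many values, each piecewise linear with $B_0=B_1=0$. The iterated integrals of $(t,B_t)$ over $[0,1]$ of length at most $2p+1$ have the same expectations as the Stratonovich iterated integrals of $(t,w_t-tw_1)$.
\end{assumptionB}

This is a variant of cubature on Wiener space \cite{LV}.

\begin{lemma}\label{lem:loop}
Such a loop exists. If it is independent of $w$, then the iterated integrals of $(t,tw_1+B_t)$ and of $(t,w_t)$ of length at most $2p+1$ have equal expectations.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of vectors of iterated integrals produced by piecewise linear loops. By the support theorem \cite{FV}, the support of the iterated integrals of $(t,w_t)$ is the closure of the set produced by piecewise linear paths. The integrals of $(t,w_t-tw_1)$ are polynomial functions of those of $(t,w_t)$, so their support is $\overline{\mathcal S}$. The mean of an integrable random vector lies in the relative interior of the convex hull of its support. Here it therefore lies in the convex hull of $\mathcal S$, which gives $B$. The last assertion follows by expanding the integrals as polynomials in $w_1$, since $w_1$ is independent of the bridge.
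\end{proof}

\paragraph{The noise on the unit interval.} Let $M\in\mathbb N$ and $r_M=M^{-1/\alpha}$. Consider, on $[0,1]$, a Wiener process $w$ and a compensated L\'evy process $z$ whose L\'evy measure $\nu_0$ has the form \eqref{eq:nu}. Let $r_i(e)$ and $a_i(e)$, $i\le p$, be the nodes and weights of the Gauss quadrature for $\omega_e(dr)=\psi(r,e)r^{1-\alpha}dr$ on $(0,r_M]$. Put
\[
\hat\nu(dr,de)=I_{\{r>r_M\}}\nu_0(dr,de)+\sum_{i=1}^pa_i(e)r_i(e)^{-2}\delta_{r_i(e)}(dr)\mu(de).
\]
In each direction $e$, the measures $\nu_0$ and $\hat\nu$ have the same moments of orders $2,\dots,2p+1$. Each node equals $\int rP^2d\omega_e/\int P^2d\omega_e$, where $P$ is its Lagrange polynomial, of degree $p-1$. By scaling and the bounds on $\psi$, this gives $r_i(e)\ge r_M/K$. Consequently
\begin{equation}\label{eq:mass}
\hat\nu(\R^q)\le KM,\qquad\int|v|^2\hat\nu(dv)\le K,\qquad\int|v|\,\hat\nu(dv)\le KM^{1/2}.
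\end{equation}
Let $\hat z$ be a compensated compound Poisson process with L\'evy measure $\hat\nu$, independent of $w$. Its jump times and the points $j/M$ form a mesh. On each mesh interval $[t',t'']$, using a new independent copy of $B$, set
\[
\hat w_{t'+t(t''-t')}=w_{t'}+t(w_{t''}-w_{t'})+\sqrt{t''-t'}\,B_t,\qquad t\in[0,1].
\]

\paragraph{The blocks.} We return to the noise of \eqref{eq:sde}. Let $A=\max(1,4L\mu(\mathbb S)/\alpha)$ and let $n\ge AT$ be an integer. For an interval $I$, put $r_I=(A|I|)^{1/\alpha}$. First divide $[0,T]$ at the points $jT/n$ and at the jump times of $N_1$. Then divide each open interval $I$ so obtained at the jumps of $N_0$ of size greater than $r_I$, and repeat this until no such jumps remain. The final intervals are called \emph{blocks}.

Since $|I|\nu_0(|v|>r_I)\le1/4$, an interval has on average at most $1/2$ children. The subdivision is thus dominated by a subcritical Galton--Watson process with exponential offspring tails. Hence the number $n_*$ of blocks satisfies $En_*^k\le Kn^k$ for every $k$.

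Let $\mathscr G$ be generated by the blocks and the jumps at their endpoints. Inside a block $I$, the construction inspects only jumps larger than $r_I$. Therefore, given $\mathscr G$, the noises on different blocks are independent, and on $I=(t_I,t_I+|I|)$,
\begin{equation}\label{eq:rescale}
w_{t_I+t|I|}-w_{t_I}=|I|^{1/2}w^I_t,\qquad z_{t_I+t|I|}-z_{t_I}=r_Iz^I_t-t|I|m_I,\qquad t\in[0,1).
\end{equation}
Here $m_I=\int_{|v|>r_I}v\,\nu_0(dv)$, and $(w^I,z^I)$ is a noise on the unit interval as above, with $A^{-1}\psi(r_Ir,e)$ in place of $\psi$. Since $\alpha<2$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
r_I+|I||m_I|\le K|I|^{1/2}\le Kn^{-1/2}.
\end{equation}

Now replace $(w^I,z^I)$ in \eqref{eq:rescale} by $(\hat w^I,\hat z^I)$, independently on each block, and keep the jumps at the endpoints. The resulting path $(w^n,z^n)$ is piecewise linear, with on average at most $KnM$ pieces and jumps. The scheme is the pathwise solution of
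\begin{equation}\label{eq:scheme}
dx^n_t=V_0(x^n_t)dt+\sigma(x^n_t)dw^n_t+\gamma(x^n_{t-})dz^n_t,\qquad x^n_0=x_0 .
\end{equation}
The lifting plays no part in this definition. The ordinary differential equations in \eqref{eq:scheme} are replaced by explicit steps in Subsection \ref{sec:explicit}.

\subsection{Moment Bounds}

In this subsection and the next, $(w,z)$ and $(\hat w,\hat z)$ are noises on the unit interval and $M$ is sufficiently large. Constants depend on $\psi$ only through $L$, and never on $c$. We fix $\delta\in(0,1/2)$ and put
\[
\lambda=M^{-\delta},\qquad\kappa=\lambda^{4k_*+3}.
\]
Let $\tilde\phi_{re}$ be the time $r$ map of \eqref{eq:jumpode} with $\tilde H$ in place of $H$. For $|c|\le c_0$, let $U=U^c$ solve
\begin{align}
U_t={}&\lambda\int_0^t\Big(\tilde V_0(U_{t'})dt'+\sum_{i=1}^m\tilde V_i(U_{t'})\circ dw^i_{t'}+\tilde\gamma(U_{t'-})dz_{t'}\Big)\notag\\
&+\sum_{t'\le t}\big\{\tilde\phi_{\lambda\Delta z_{t'}}(U_{t'-})-U_{t'-}-\lambda\tilde\gamma(U_{t'-})\Delta z_{t'}\big\}.\label{eq:U}
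\end{align}
Then $U_1^c=(\lambda,F^c)$ with $F^c\in\R^D$. Define $\hat U^c$ and $\hat F^c$ in the same way from $(\hat w,\hat z)$.

\begin{remark}\label{rem:proj}
By It\^o's formula and Lemma \ref{lem:lift}(ii), as long as $|U^c|<1$, the process $\Phi(c,U^c)$ solves the Stratonovich form of \eqref{eq:sde} with coefficient vector $\lambda c$ and initial value $0$. Likewise, $\Phi(c,\hat U^c)$ solves the corresponding equation driven by $(\hat w,\hat z)$ as long as $|\hat U^c|<1$.
\end{remark}

We next single out finitely many variables of the noise, with respect to which we shall integrate by parts. An integer $J$ and a small $\tau>0$, both independent of $M$, will be fixed in Lemma \ref{lem:nondeg}. In each interval $((j-1)/J,j/J)$, choose times $t_1<\dots<t_Q$ with $\mathsf m_0(t,\cdot)\not\equiv0$. This is possible by Lemma \ref{lem:rank}, since a non-zero polynomial cannot vanish on an open set. Surround each $t_i$ by a \emph{window}, that is, an interval with endpoints in $M^{-1}\mathbb Z$ and length in $[\tau,2\tau]$. For small $\tau$ the windows are disjoint. Each of them carries one variable $\theta_i$, defined as follows.

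If $g_i(\vartheta)=\exp(\vartheta V_k)$, then $\theta_i$ is the increment of $w^k$ over the window. Varying it adds to both $w^k$ and $\hat w^k$ a \emph{ramp}, which is linear on the window and constant on either side.

If $g_i=g_e$, put $\pi_0(r)=I_{(1,2)}(r)\exp\big(-1/((r-1)(2-r))\big)$. Since $\lambda>r_M$, the measure
\[
L^{-1}(2\lambda)^{-1-\alpha}\pi_0(r/\lambda)\,dr\;I_{\{|e'-e|<\tau\}}\mu(de')
\]
is dominated by both $\nu_0$ and $\hat\nu$. By thinning, mark a Poisson family of jumps with this intensity. We call the first marked jump in the window \emph{selected}, and write its size as $\lambda\theta_i$. With probability at most $\exp(-\lambda^{-\alpha}/K)$ there is no such jump. In that case $\theta_i$ is an independent variable with the same law, which has no effect on the noise.

The vector $\theta\in\R^{JQ}$ is independent of the rest $\omega'$ of the noise, which includes all jump times, directions and loops. It has a density $\pi=\prod_i\pi_i$, where each $\pi_i$ is either proportional to $\pi_0$ or Gaussian with variance in $[\tau,2\tau]$. All derivatives of $\log\pi$ have bounded moments of every order under $\pi$.

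\begin{lemma}\label{lem:mom}
The processes $U^c$ and $\hat U^c$ have versions which, for almost every $\omega'$, are smooth in $(c,\theta)$. For every derivative $\partial^\beta$ in $(c,\theta)$, including $\beta=0$, and every $a\ge2$,
\[
E\sup_{t\le1}|\partial^\beta U^c_t|^a+E\sup_{t\le1}|\partial^\beta\hat U^c_t|^a\le K\lambda^a .
\]
\end{lemma}

\begin{proof}
Derivatives in $\theta$ are computed by a deterministic shift of $\theta$. By Fubini's theorem, smoothness in the shift yields the stated version. In \eqref{eq:U}, a shift adds a smooth bounded drift and changes at most $JQ$ jumps, which occur at stopping times. Remark \ref{rem:flow} applies between these times. Every coefficient of the differentiated equations contains the factor $\lambda$, which gives the bound for $U$.

For $\hat U$, let $\Lambda_j$ be the total variation of $(t,\hat w,\hat z)$ on $(j/M,(j+1)/M]$. By \eqref{eq:mass}, the number of jumps there is Poisson with bounded mean. Their sizes are at most $1$, and the expected sum of their squares is at most $K/M$. The continuous variation on each mesh interval is at most $KM^{-1/2}(1+|\xi|)$, with $\xi$ standard Gaussian. Hence, for every fixed $K'$ and $a\ge2$,
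\begin{equation}\label{eq:Lam}
E\Lambda_j^ae^{K'\Lambda_j}\le K/M .
\end{equation}
The displacement over this interval of the solution started at $u$ is
\[
\Xi_j(c,\theta,u)=\lambda\Big(M^{-1}\tilde V_0(u)+\sum_i\tilde V_i(u)\Delta_j\hat w^i+\tilde\gamma(u)\Delta_j\hat z\Big)+\text{remainder},
\]
where $\Delta_j$ denotes the increment. The $\theta$-derivative of the driving path has variation at most $K\Lambda_j$. By Gronwall's lemma, the remainder and each of its derivatives are therefore bounded by $K\lambda\Lambda_j^2e^{K\Lambda_j}$.

The increments of $\hat w$ and $\hat z$ are centred. Thus $\Xi_j$ and each of its derivatives, evaluated at $\hat U_{j/M}$, equal $\lambda$ times a sum of three terms:
\begin{itemize}
\item a martingale difference whose conditional moments of each order $a\ge2$ are at most $K/M$;
\item a term bounded by $K/M$;
\item a bounded term coming from $\partial_\theta\Delta_j\hat z$, which occurs only in derivatives involving $\theta$ and for at most $JQ$ values of $j$.
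\end{itemize}
By the chain rule, the increment of $\partial^\beta\hat U_{j/M}$ is a sum of derivatives of $\Xi_j$ multiplied by products of derivatives of $\hat U_{j/M}$. For $\beta\ne0$, the only summand with a derivative of $\hat U_{j/M}$ of order $|\beta|$ is $\nabla_u\Xi_j\,\partial^\beta\hat U_{j/M}$. The Burkholder--Rosenthal inequality, the discrete Gronwall lemma and induction on $|\beta|$ now give the bound for the maximum over the points $j/M$. Between these points, the change is at most $K\lambda\Lambda_je^{K\Lambda_j}$ times a polynomial in the derivatives at $j/M$. Summing \eqref{eq:Lam} over $j$ and using H\"older's inequality completes the proof.
\end{proof}

\subsection{Convergence on One Block}

\begin{lemma}\label{lem:weak}
For every smooth $f$ and $|c|\le c_0$, one has $|Ef(F^c)-Ef(\hat F^c)|\le KM^{-p}\|f\|_{2p+3}$.
\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of \eqref{eq:U}, and let $P_t'$ be that of the same equation driven by $(w,\hat z)$. Let $\hat P$ be the transition operator of $\hat U$ over $[0,1/M]$. The generators of $P_t$ and $P_t'$ differ by
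\[
\int\big\{f(\tilde\phi_{\lambda re}(u))-f(u)-\lambda r\nabla f(u)\tilde\gamma(u)e\big\}(\nu_0-\hat\nu)(dr,de).
\]
Expand the integrand in $r$. The terms of orders $0$ and $1$ vanish, and those of orders $2,\dots,2p+1$ integrate to zero. The remainder contributes at most $Kr_M^{2p+2-\alpha}\|f\|_{2p+2}\le KM^{-p}\|f\|_{2p+2}$. By Duhamel's formula,
\[
\|(P_{1/M}-P'_{1/M})f\|_0\le KM^{-p-1}\|f\|_{2p+3}.
\]

Next, condition on $\hat z$ and rescale a mesh interval to $[0,1]$. By \eqref{eq:mass}, all vector fields of the rescaled equation, including its drift, are $O(M^{-1/2})$ in every $C_b^k$. By Lemma \ref{lem:loop}, the expected Taylor expansions for $w$ and $\hat w$ agree up to length $2p+1$. The remainders have expectation at most $KM^{-p-1}\|f\|_{2p+3}$.

The jump maps and the diffusion semigroups on mesh intervals act on $C_b^{2p+3}$ with norm at most $K$. If there are $k$ jumps in $[0,1/M]$, the conditional error is thus at most $(k+1)K^{k+1}M^{-p-1}\|f\|_{2p+3}$. Averaging over the Poisson variable $k$ gives $\|(P'_{1/M}-\hat P)f\|_0\le KM^{-p-1}\|f\|_{2p+3}$. The lemma follows from Remark \ref{rem:flow} and the identity
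\[
P_1-\hat P^M=\sum_{j=0}^{M-1}\hat P^j(P_{1/M}-\hat P)P_{1-(j+1)/M}.\qedhere
\]
\end{proof}

Put $\Gamma^c=\det\big(\nabla_\theta F^c(\nabla_\theta F^c)^*\big)$, and define $\hat\Gamma^c$ in the same way.

\begin{lemma}\label{lem:nondeg}
One can choose $J$ and $\tau$ so that $P\big(\inf_{|c|\le\kappa^3}\Gamma^c<2\kappa\big)\le KM^{-p}$, and the same holds for $\hat\Gamma^c$.
\end{lemma}

\begin{proof}
The argument is the same for both noises. Let $S$ solve \eqref{eq:U} on $\mathbb G$, with $\lambda=1$ and with the left-invariant fields. As long as $|U^0|<1$, the $i$-th coordinate of $U^0$ is $\lambda^{k_i}$ times that of $S$. This follows from Lemma \ref{lem:lift}(iii), since dilation by weights is an automorphism of $\mathbb G$.

Cut $[0,1]$ at points of $M^{-1}\mathbb Z$ into $J$ intervals, the $j$-th containing the $j$-th family of windows. Then $S_1=S^{(1)}\cdots S^{(J)}$ with independent factors. Let $\mathsf m_j$ be the minor of the last $D$ rows of $\nabla_\theta S_1$ formed from the $j$-th family, with the columns used in $\mathsf m_0$. Left and right translations of $\mathbb G$ map the hyperplanes $\{u_0=\text{const}\}$ to one another with Jacobian $1$. Hence $\mathsf m_j$ is also the corresponding minor for $S^{(j)}$, and the $\mathsf m_j$ are independent.

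Fix $j$ and $\omega'$, and suppose that all selected jumps of the $j$-th family exist. Put $\vartheta_i=\theta_i$ for a ramp and $\vartheta_i=\lambda\theta_i$ for a jump. On the $j$-th interval, write the noise as the sum of the ramps, the selected jumps and a remainder, and multiply the remainder by a real number $\eta$. The equation for $S$ is triangular with respect to weights. The $i$-th coordinate of $S^{(j)}$ is therefore a polynomial in $(\eta,\vartheta)$. It is homogeneous of degree $l_i$, since dilation by noise degrees is an automorphism.

At $\eta=1$, the minor with respect to $\vartheta$ is consequently a polynomial of degree at most $l=\sum_{i=1}^D(l_i-1)$, and its part of degree $l$ is the minor at $\eta=0$. At $\eta=0$, only the drift $V_0$, the ramps and the selected jumps act. As $\tau\to0$, the coefficients of this part tend to those of $\mathsf m_0(t,\cdot)$, uniformly in the admissible windows, jump times and directions. Fix $\tau$ so small that one coefficient stays bounded away from zero.

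Return to the variables $\theta$. Since $D+l\le k_*$, the leading homogeneous part of $\mathsf m_j$ has modulus at least $\lambda^{k_*}/K$ at some unit vector. On every line in that direction, $\mathsf m_j$ is a polynomial of degree $l$ with a leading coefficient at least this large in modulus. By factorization, the set $\{|\mathsf m_j|\le\lambda^{k_*+1}\}$ meets the line in length at most $K\lambda^{1/k_*}$; it is empty if $l=0$. Since $\pi(\theta)\le Ke^{-|\theta|^2/K}$, and a selected jump is missing only with exponentially small probability,
\[
P\big(\max_j|\mathsf m_j|\le\lambda^{k_*+1}\big)\le(K\lambda^{1/k_*})^J .
\]
Choose $J\ge pk_*/\delta$. By the Cauchy--Binet formula and Lemma \ref{lem:mom}, we have $\Gamma^0\ge\lambda^{4k_*+2}\ge3\kappa$ outside an event of probability $KM^{-p}$.

Finally, Lemma \ref{lem:mom} and Sobolev's inequality show that $\sup_{|c|\le c_0}|\nabla_c\Gamma^c|$ has bounded moments. Hence $P(\sup_{|c|\le\kappa^3}|\Gamma^c-\Gamma^0|>\kappa)\le K\kappa^{2a}$ for every $a$.
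\end{proof}

The following lemma is the main estimate. The supremum inside the integral will be needed for delay equations.

\begin{lemma}\label{lem:key}
There are random weights $\chi^c,\hat\chi^c\in[0,1]$, $|c|\le\kappa^3$, with the following properties.
\begin{enumerate}
\item[(i)] Outside an event of probability $KM^{-p}$, $\chi^c=1$ for all $|c|\le\kappa^3$. The same holds for $\hat\chi^c$.
\item[(ii)] If $\chi^c>0$, then $\sup_t|U^c_t|<1$. If $\hat\chi^c>0$, then $\sup_t|\hat U^c_t|<1$.
\item[(iii)] The measures $E[\chi^c;F^c\in du]$ and $E[\hat\chi^c;\hat F^c\in du]$ have densities $\varrho(c,u)$ and $\hat\varrho(c,u)$ such that
\[
\int_{\R^D}\sup_{|c|\le\kappa^3}|\varrho(c,u)-\hat\varrho(c,u)|\,du\le KM^{-p}\kappa^{-3(2p+3)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal B=\prod_i\{\pi_i\ge M^{-2p}\}$ is a compact box whose side lengths are bounded below. Let $\Omega_1$ be the set of those $\omega'$ for which $\sup_t|U_t^c|<1$ for all $\theta\in\mathcal B$ and $|c|\le c_0$. On $\mathcal B$ we have $d\theta\le M^{2pJQ}\pi(\theta)d\theta$. Sobolev's inequality in $(c,\theta)$ and Lemma \ref{lem:mom} thus give $P(\Omega\setminus\Omega_1)\le KM^{2pJQ}\lambda^a$ for all large $a$.

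Let $\chi_0:\R\to[0,1]$ be smooth, with $\chi_0=0$ on $(-\infty,1]$ and $\chi_0=1$ on $[2,\infty)$. Put
\[
\chi^c=I_{\Omega_1}\,\chi_0(\Gamma^c/\kappa)\prod_i\chi_0\big(M^{2p}\pi_i(\theta_i)\big),
\]
and define $\hat\chi^c$ in the same way. Then (ii) is clear. Property (i) follows from Lemma \ref{lem:nondeg} and the bound $P(\pi_i(\theta_i)<2M^{-2p})\le2M^{-p}\int\pi_i^{1/2}$.

Let $G$ be smooth in $\theta$ and supported where $\theta\in\mathcal B$ and $\Gamma^c\ge\kappa$. Write $F=F^c$, and let $\mathbf e_k$ be the $k$-th unit vector. Integration by parts in $\theta$, with $\omega'$ fixed, gives
\[
E\big[G\,\partial_kf(F)\big]=-E\Big[f(F)\,\pi^{-1}\operatorname{div}_\theta\Big(\pi G\,(\nabla_\theta F)^*\big(\nabla_\theta F(\nabla_\theta F)^*\big)^{-1}\mathbf e_k\Big)\Big].
\]
We apply this repeatedly, starting from $G=\chi^c$. Each application costs at most $\kappa^{-2}$: one factor $\kappa^{-1}$ for the inverse matrix and one for the differentiation. The remaining factors are bounded by polynomials in derivatives of $F$ and $\log\pi$, so they have bounded moments. A derivative in $c$ of $E[\chi^cf(F^c)]$ either falls on the weight, at cost $\kappa^{-1}$, or produces one more derivative of $f$. By duality and Sobolev's embedding, there is a jointly smooth density with
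\begin{equation}\label{eq:smooth}
\int|\nabla^k_{c,u}\varrho(c,u)|\,du\le K\kappa^{-2k},\qquad k\ge0 .
\end{equation}
The same holds for $\hat\varrho$.

Choose $k$ larger than the dimension of $c$ and so large that $\kappa^k\le M^{-p}$. Let $\varphi$ be a smooth compactly supported kernel with integral $1$ and vanishing moments of orders $1,\dots,k-1$, rescaled to width $\kappa^3$. For fixed $c$, \eqref{eq:smooth} gives $\|\varrho-\varrho*\varphi\|_{L^1}\le K\kappa^{3k}\kappa^{-2k}$, and likewise for $\hat\varrho$. By (i) and Lemma \ref{lem:weak}, $\|(\varrho-\hat\varrho)*\varphi\|_{L^1}\le KM^{-p}\kappa^{-3(2p+3)}$. This proves the bound in (iii) for each fixed $c$.

On the ball $O=\{|c|\le\kappa^3\}$, Sobolev's inequality reads
\[
\sup_O|g|\le\frac K{|O|}\int_O\big(|g|+\kappa^{3k}|\nabla_c^kg|\big)dc .
\]
Apply it to $g=\varrho(\cdot,u)-\hat\varrho(\cdot,u)$, integrate in $u$, and use \eqref{eq:smooth} once more.
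\end{proof}

\subsection{Rate of Convergence}

Put $R_n=n^{1/(4\ell)}$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions A-1, A-2 and B-1 hold. Let $\eps\in(0,1)$ and $M\le n^{1/\eps}$. Then the solution of \eqref{eq:sde} and the scheme \eqref{eq:scheme} can be coupled so that
\[
x_{jT/n}=x^n_{jT/n}\quad\text{for all }j=0,\dots,n,\qquad\text{and}\qquad\sup_{t\le T}|x^n_t|\le R_n+1,
\]
outside an event of probability at most
\begin{equation}\label{eq:main}
KnM^{-p+\eps}+P\Big(\sup_{t\le T}|x_t|\ge R_n\Big).
\end{equation}
In particular, \eqref{eq:main} bounds the total variation distance between the laws of $(x_{jT/n})_{j\le n}$ and $(x^n_{jT/n})_{j\le n}$, an exploded process being assigned a cemetery value.
\end{theorem}

\begin{proof}
For bounded $M$ there is nothing to prove. Choose $\delta$ so small that $\lambda\kappa^{3(2p+3)}\ge M^{-\eps/5}$, and condition on $\mathscr G$.

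Suppose that both processes start a block $I$ at the same point $y$, with $|y|<R_n$. After translation by $y$ and the rescaling \eqref{eq:rescale}, their coefficients are
\begin{equation}\label{eq:coeff}
|I|(V_0-\gamma m_I)(y+\cdot),\qquad|I|^{1/2}V_i(y+\cdot),\qquad r_I\gamma(y+\cdot).
\end{equation}
By \eqref{eq:small}, the coefficient vector of \eqref{eq:coeff} has norm at most
\[
Kn^{-1/2}R_n^\ell=Kn^{-1/4}\le KM^{-\eps/4}\le\lambda\kappa^3
\]
for large $M$. It therefore equals $\lambda c$ with $|c|\le\kappa^3$, and Lemma \ref{lem:key} applies with $AL$ in place of $L$.

The laws of $F^c$ and $\hat F^c$, restricted to the events that the lifted paths stay in the unit ball, dominate $\varrho$ and $\hat\varrho$. The two noises on $I$ can thus be coupled so that both paths stay in that ball and $F^c=\hat F^c$, with probability at least
\[
\int\min(\varrho,\hat\varrho)\,du\ge1-KM^{-p+\eps}.
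\]
On this event, by Remark \ref{rem:proj}, both processes remain within distance $1$ of $y$ and have the same left limit at the end of $I$. They then make the same jump.

Repeat this on successive blocks, and use independent noises once a coupling fails or the common value has norm at least $R_n$. The probability that a coupling fails is at most $KM^{-p+\eps}En_*$, which proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Suppose that A-3 holds for every $a$. Then the last term in \eqref{eq:main} decays faster than any power of $n$. Taking $M=\lfloor n^{1/\eps}\rfloor$ with small $\eps$, one obtains every order less than $p$ in terms of the number $nM$ of steps. Taking instead $M=\lceil n^\eps\rceil$ and $p$ large, one samples the whole trajectory at $n$ times with $O(n^{1+\eps})$ steps, and the total variation error is below any prescribed power of $1/n$.
\end{remark}

\begin{remark}
Since no non-degeneracy is required, one may freely adjoin variables. For equations without jumps, It\^o's formula shows that coefficients containing functions such as $\sin x_i$, $e^{x_i}$ or $(1+|x|^2)^{-1/2}$ are covered in this way. The last term in \eqref{eq:main} then refers to the enlarged state.
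\end{remark}

\subsection{An Explicit Tamed Scheme}\label{sec:explicit}

Take $M=n$. We solve \eqref{eq:scheme} by Taylor steps of high degree, as is done for deterministic polynomial equations in \cite{BGP}. Let $\Lambda$ be the sum of three quantities: the number of linear pieces of $(t,w^n,z^n)$, the total variation of its continuous part, and $\sum_t\log(1+|\Delta z^n_t|)$. Choose $K_0\ge1$ so that $K_0R_n^\ell$ bounds the matrix $(V_0,\sigma,\gamma)$ and its derivative on the complex ball of radius $R_n+4$.

Cut the linear pieces into steps of variation at most $(4K_0R_n^\ell)^{-1}$. On each step, \eqref{eq:scheme} is an autonomous polynomial ordinary differential equation. The tamed scheme $\bar x^n$ replaces its solution by the Taylor polynomial in time of degree $k=\lceil K_1R_n^\ell\Lambda\rceil$, where $K_1$ is a large constant. Jumps are applied exactly. If the norm of $\bar x^n$ exceeds $R_n+2$, then $\bar x^n$ is set to zero from that time on.

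We assign unit cost to an arithmetic operation, to the evaluation of an elementary function, and to drawing a standard random variable. We do the same for computing the mass or mean of one of the finite jump measures above, and for sampling from it.

\begin{theorem}\label{thm:cost}
Suppose that Assumptions A-1 to A-3 hold, and that B-1 holds with $p\ge2+a/(4\ell)$. Then $\bar x^n$ has expected cost at most $Kn^7$, and it can be coupled with the solution so that
\begin{equation}\label{eq:explicit}
P\Big(\max_{j\le n}|x_{jT/n}-\bar x^n_{jT/n}|>2^{-n}\Big)\le Kn^{-a/(4\ell)}.
\end{equation}
For every bounded H\"older continuous $f$ and $\eta\in(0,1)$, one can thus compute $Ef(x_T)$ with root mean square error $\eta$ at expected cost $K\eta^{-2-28\ell/a}$. If A-3 holds for every $a$, the cost is at most $K\eta^{-2-\eps}$ for every $\eps>0$, and it suffices that the H\"older norm of $f$ on balls grows polynomially with the radius.
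\end{theorem}

\begin{proof}
There are at most $KR_n^\ell\Lambda$ steps. Parametrize one of them by $[0,1]$. Its vector field and the derivative of that field are bounded by $1/4$ on the complex ball above. From an initial value of norm at most $R_n+2$, the solution is therefore holomorphic for $|t|\le2$ and moves by at most $1$. By Cauchy's estimates, the Taylor polynomial has error at most $2^{-k}$. Its coefficients are found recursively with $Kk^2$ operations.

Suppose that $\sup_t|x^n_t|\le R_n+1$. As long as $|\bar x^n-x^n|\le1$, a step multiplies this error by at most $2$ and adds at most $2^{-k}$. A jump multiplies it by at most
\[
1+K_0R_n^\ell|\Delta z^n|\le(1+|\Delta z^n|)^{K_0R_n^\ell}.
\]
The error thus never exceeds $2^{-k}\exp(KR_n^\ell\Lambda)\le2^{-\Lambda}\le2^{-n}$ if $K_1$ is large. Theorem \ref{thm:main} with $\eps=1/2$ and Markov's inequality give \eqref{eq:explicit}.

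By \eqref{eq:mass}, Assumption A-3 and the moment bounds for $n_*$, we have $E\Lambda^3\le Kn^6$. The expected cost is hence at most $KR_n^{3\ell}E\Lambda^3\le Kn^7$.

For bounded H\"older $f$, the bias is at most $Kn^{-a/(4\ell)}$. Take $n$ of order $\eta^{-4\ell/a}$ and average $K\eta^{-2}$ independent samples. For the last assertion, take $a$ large. On the event in \eqref{eq:explicit}, use $|\bar x^n_T|\le R_n+2$ and the Cauchy--Schwarz inequality for $f(x_T)$. This shows that the variance is bounded and that the bias is below any prescribed power of $1/n$.
\end{proof}

\section{Application to Delay Equations}

Let $h>0$ and $T=N'h$ for an integer $N'$. We consider the stochastic delay differential equation (SDDE)
\begin{align}
dx_t&=b(y_t,x_t)dt+\sigma(y_t,x_t)dw_t+\gamma(y_{t-},x_{t-})dz_t,\qquad t\in[0,T],\notag\\
x_t&=\xi_t,\qquad t\in[-kh,0],\label{eq:sdde}
\end{align}
where $y_t=(x_{t-h},\dots,x_{t-kh})$.

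\begin{assumptionC}
The entries of $b$, $\sigma$, $\gamma$ and $\xi$ are polynomials.
\end{assumptionC}

For $t\in[0,h]$, arrange $x_t,x_{t+h},\dots,x_{t+(N'-1)h}$ as \emph{rows}, and adjoin $t$ as a variable. The rows satisfy a polynomial system of the form \eqref{eq:sde}, driven by the $N'$ independent pieces of the noise. This stacked noise satisfies A-2, with a copy of $\mu$ on each coordinate subspace. From now on, $\ell$ refers to the stacked system.

We call a map or a vector field \emph{triangular} if its $j$-th row depends only on time and on the rows $1,\dots,j$. The stacked system is triangular. To define the scheme $x^n$, apply the construction of Section \ref{sec:scheme} to the stacked noise on $[0,h]$. Then solve \eqref{eq:scheme} row by row, starting each row at the terminal value of the previous one.

The initial value of the stacked system depends on the future of its noise. For this reason Theorem \ref{thm:main} does not apply, and we need the full strength of Lemma \ref{lem:key}(iii).

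\begin{theorem}\label{thm:delay}
Suppose that Assumptions C-1, A-2 and B-1 hold. Let $\eps\in(0,1)$ and $M\le n^{1/\eps}$. Then the solution of \eqref{eq:sdde} and the scheme can be coupled so that $x_{jh/n}=x^n_{jh/n}$ for all $0\le j\le nN'$ and $\sup_{0\le t\le T}|x_t^n|\le R_n+1$, outside an event of probability at most
\[
KnM^{-p+\eps}+P\Big(\sup_{0\le t\le T}|x_t|\ge R_n\Big).
\]
\end{theorem}

\begin{proof}
Choose $\delta$ as in the proof of Theorem \ref{thm:main}, and condition on $\mathscr G$. In the Stratonovich coefficients, replace each row variable by a smooth compactly supported function of it which is the identity on the ball of radius $R_n+2$. The system remains triangular, and the solution is unchanged on the event $\{\sup_t|x_t|<R_n\}$.

On a block $I$, call the values $\mathbf y=(\mathbf y_1,\dots,\mathbf y_{N'})$ of the rows at the left end the \emph{inputs}. Call their left limits $\mathbf o$ at the right end the \emph{outputs}. The two noises define continuous triangular random maps $\Psi_I,\hat\Psi_I:\mathbf y\mapsto\mathbf o$, and maps of different blocks are independent.

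Let $\mathbf X$ and $\hat{\mathbf X}$ collect the inputs and outputs of all blocks, for the solution and for the scheme. They are obtained by evaluating these maps, and the jumps between blocks, row by row. For $\Psi_I$, substituting random inputs is legitimate: the first $j$ inputs and the noises of the earlier rows are independent of the noise of row $j$ on $I$.

Let $f$ be continuous with $|f|\le1$, and suppose that it vanishes unless every input has norm less than $R_n$. We claim that
\begin{equation}\label{eq:hybrid}
|Ef(\mathbf X)-Ef(\hat{\mathbf X})|\le Kn_*M^{-p+\eps}.
\end{equation}
To see this, replace $\Psi_I$ by $\hat\Psi_I$ for one block at a time, with the maps of all other blocks fixed. Then $\mathbf y_1$ is constant, and $\mathbf y_j$ is a continuous function of $\mathbf o_1,\dots,\mathbf o_{j-1}$. Also, $f$ becomes a continuous function $f_0(\mathbf y,\mathbf o)$ which vanishes unless $\max_j|\mathbf y_j|<R_n$. Round the functions defining the $\mathbf y_j$ to a fine lattice. By continuity and dominated convergence, it is enough to obtain a bound for the rounded problem which does not depend on the lattice.

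For a lattice point $\mathbf y$ with $\max_j|\mathbf y_j|<R_n$, let $O_{\mathbf y}$ be the set of outputs for which the rounded functions return $\mathbf y$. Induction on the rows shows that
\begin{equation}\label{eq:unique}
\text{for a triangular map }\Psi,\text{ at most one }\mathbf y\text{ satisfies }\Psi(\mathbf y)\in O_{\mathbf y}.
\end{equation}
Let $\lambda c(\mathbf y)$ be the coefficient vector \eqref{eq:coeff} of the stacked system at $\mathbf y$. As before, $|c(\mathbf y)|\le\kappa^3$. Omitting the time variable, put
\[
\Phi_{\mathbf y}(u)=\mathbf y+\Phi\big(c(\mathbf y),(\lambda,u)\big),\qquad E_{\mathbf y}=\{u\in\R^D:|u|\le1,\ \Phi_{\mathbf y}(u)\in O_{\mathbf y}\}.
\]
Forming brackets, the fields $G_j$ and flows preserves triangularity and commutes with translations. Hence $\mathbf y\mapsto\Phi_{\mathbf y}(u)$ is triangular for each $u$. By \eqref{eq:unique}, the sets $E_{\mathbf y}$ are pairwise disjoint.

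If $\chi^{c(\mathbf y)}>0$, then $\Psi_I(\mathbf y)=\Phi_{\mathbf y}(F^{c(\mathbf y)})$ by Remark \ref{rem:proj}. Applying \eqref{eq:unique} to $\Psi_I$, we see that
\[
\sum_{\mathbf y}\chi^{c(\mathbf y)}\,I_{E_{\mathbf y}}(F^{c(\mathbf y)})\,f_0\big(\mathbf y,\Phi_{\mathbf y}(F^{c(\mathbf y)})\big)
\]
has at most one non-zero term. When all the weights equal $1$, this sum is the realized value of $f_0$. By Lemma \ref{lem:key}(i), the expectation of that value is within $KM^{-p}$ of
\[
\sum_{\mathbf y}\int_{E_{\mathbf y}}f_0\big(\mathbf y,\Phi_{\mathbf y}(u)\big)\,\varrho(c(\mathbf y),u)\,du .
\]
The same holds for $\hat\Psi_I$, with $\hat\varrho$ in place of $\varrho$ and with the same sets. Since these sets are disjoint, the two sums differ by at most $\int\sup_c|\varrho-\hat\varrho|\,du\le KM^{-p+\eps}$. Summing over the blocks proves \eqref{eq:hybrid}.

Thus the laws of $\mathbf X$ and $\hat{\mathbf X}$, restricted to the open set where all inputs have norm less than $R_n$, differ in total variation by at most $Kn_*M^{-p+\eps}$. Take a maximal coupling of the two laws. By Lemma \ref{lem:key}(i) and (ii), outside an event of probability $Kn_*M^{-p}$, the scheme moves by at most $1$ on each block, simultaneously for all such inputs. The modification of the coefficients then has no effect on it. Taking expectations over $\mathscr G$ completes the proof.
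\end{proof}

\begin{corollary}
Theorem \ref{thm:cost} remains true for SDDE \eqref{eq:sdde}, with C-1 in place of A-1 and with the times $jh/n$, $j\le nN'$.
\end{corollary}

\begin{proof}
For $j=1,\dots,N'$ in turn, apply the Taylor steps to the first $j$ rows, which form a closed polynomial system. Use products of balls in place of balls. The cost, and the exponent in the bound for the growth of errors, increase by constant factors. Theorem \ref{thm:delay} replaces Theorem \ref{thm:main}.
\end{proof}

\section{Illustrations}\label{sec:ex}

\textbf{Example 1.} Consider the Lorenz drift
\[
b(x)=\big(\alpha_1(x_2-x_1),\ \alpha_2x_1-x_2-x_1x_3,\ x_1x_2-\alpha_3x_3\big),
\]
with arbitrary affine $\sigma$ and $\gamma$ and with exponentially tempered stable jumps. By Remark \ref{rem:mom}, Assumption A-3 holds for every $a$. The law of the solution can therefore be approximated to every order in total variation, and its moments can be computed at cost $K\eta^{-2-\eps}$. The same applies to the equation with $b(x)=(x_1x_2,-x_1^2)$ and $\sigma(x)=(0,x_2)$, whose semigroup loses regularity \cite{HHJ}.

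\medskip\noindent
\textbf{Example 2.} The tamed Euler scheme need not have a weak order for polynomial coefficients. On $[0,1]$, consider $x=(\zeta,y,v)\in\R\times\R^2\times\R$ given by
\[
d\zeta=\zeta\,dw,\qquad dy=(-y_2,y_1)\,dt,\qquad dv=(1-v)\big\{\zeta^2v(1+v)+|y|^2-1\big\}dt,
\]
with $\zeta_0=1$, $|y_0|=1$ and $v_0=0$. Here $xb(x)\le K(1+|x|^2)$, so the tamed Euler scheme of \cite{DKS} converges in every $\mathcal L^a$. The exact solution has $|y|\equiv1$ and $v\equiv0$.

Let $\mathcal E_n$ be the event that
\[
\big|\log\zeta_t-\min(2t,1)\log(2\log^2n)\big|\le1/10\qquad\text{for all }t\le1 .
\]
By the Cameron--Martin formula, $P(\mathcal E_n)\ge\exp(-K(\log\log n)^2)$ for large $n$.

Denote the tamed Euler iterates by $x^{(j)}$. They use the drift step $\tau_j=n^{-1}/(1+n^{-1/2}|b(x^{(j)})|)$, and $\zeta^{(j)}$ is the ordinary Euler scheme for $\zeta$. On $\mathcal E_n$, outside an event of probability $K/n$, we thus have $|\zeta^{(j)}|\le3\log^2n$ for all $j$ and $\zeta^{(j)}\ge\log^2n$ for $j\ge n/2$. Moreover, $|y^{(j+1)}|^2=(1+\tau_j^2)|y^{(j)}|^2$, so that $0\le|y^{(j)}|^2-1\le2/n$.

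For large $n$, induction shows that $v^{(j)}$ is non-decreasing and stays in $[0,1]$, and that $\tau_j\ge1/(2n)$. Hence $v^{(2)}\ge(2n)^{-3}$. For $j\ge n/2$, each step multiplies $v^{(j)}$ by at least $1+\log^4n/(4n)$ until it reaches $1/2$. Therefore $v^{(n)}\ge1/2$. With $f(x)=v^2/(1+v^2)$, we conclude that
\[
Ef(x^{(n)})-Ef(x_1)\ge\exp\big(-K(\log\log n)^2\big).
\]

\medskip\noindent
\textbf{Example 3.} Theorem \ref{thm:cost} has no analogue for smooth coefficients with polynomially growing derivatives, if these are accessed through point evaluations; compare \cite{MY2}. In Example 2, replace $|y|^2-1$ by $g(t)$, with time as a further variable. Let $g$ be either zero or one of the functions
\[
g_{n,j}(t)=e^{-\log^2n}\,\pi_0(8nt-j+2),\qquad n\in\mathbb N,\quad1\le j\le4n .
\]
Every derivative of $g$ is bounded uniformly over this class, and so are all moments of the solutions.

For $g=0$ one has $v_1=0$. For $g=g_{n,j}$ one has $v_{1/2}\ge e^{-\log^2n}/(Kn)$, and hence $v_1\ge1/2$ on $\mathcal E_n$ when $n$ is large. For fixed $n$, the sets $\{g_{n,j}\ne0\}$ are disjoint. So, for any randomized algorithm which evaluates the coefficients and their derivatives at no more than $n$ points, there is a $j$ such that it gives the same output for $0$ and $g_{n,j}$ with probability at least $3/4$. For one of these two equations, its mean error in computing $Ef(x_1)$ is at least $\exp(-K(\log\log n)^2)$.

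\end{document}
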